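\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\td}{trdeg}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\ov}{\overline}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Automorphism groups of PAC structures and PAC fields}
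\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphism group of an uncountable saturated PAC field of characteristic zero maps onto the outer automorphism group of its Galois data. We prove that the kernel is simple and lies in every nontrivial normal subgroup. We also prove that the automorphism group, as an abstract group, determines the field. For perfect fields of positive characteristic the same holds up to powers of Frobenius. The main step is a normal generation theorem for PAC substructures of stable structures.
\end{abstract}
\maketitle

\section{Introduction}

A field is \emph{pseudo-algebraically closed} (PAC) if all absolutely irreducible varieties over it have rational points. The first examples beyond separably closed fields came from Ax's work on finite fields \cite{Ax}. The Elementary Equivalence Theorem (\cite{JK}, \cite{CDM}, \cite[Chapter 20]{FJ}) says that the theory of a perfect PAC field $K$ is determined by its \emph{Galois data}: the absolute Galois group $\CG(K)$ together with the restriction map to the absolute Galois group of the prime field. PAC substructures of stable structures were introduced in \cite{Hr}, \cite{PP} and \cite{Ho}, and Dobrowolski, Hoffmann and Lee \cite{DHL} extended the theorem to them.

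For number fields, the Galois group controls automorphisms as well: the Neukirch--Uchida theorem identifies $\Aut(K)$ with the group of outer automorphisms of $\CG(K)$. At the opposite extreme is $\mathbb{C}$, whose Galois group is trivial. Lascar (\cite{La1}, \cite{La2}) proved that $\Aut(\mathbb{C}/\ov{\mathbb{Q}})$ is simple. Evans and Lascar \cite{EL} proved, under the continuum hypothesis, that every automorphism of $\Aut(\mathbb{C})$ is inner. We show that these two theorems hold for all saturated perfect PAC fields, whatever their Galois group, once the action on the Galois data is taken into account.

Write $\Out(K)$ for the outer automorphism group of the Galois data (Definition \ref{def:out}), and $N(K)$ for the kernel of the natural map $\Aut(K)\to\Out(K)$. Let $\Phi$ be the central subgroup of $\Aut(K)$ generated by Frobenius, with $\Phi=1$ in characteristic zero.

\begin{theorem}\label{thm:A}
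Let $K$ be a saturated perfect PAC field of cardinality $\kappa=\kappa^{<\kappa}>\aleph_0$.
\begin{enumerate}
\item The sequence $1\to N(K)\to\Aut(K)\to\Out(K)\to1$ is exact.
\item If $\tau\in N(K)\setminus\Phi$, then every element of $N(K)$ is a product of three $N(K)$-conjugates of $\tau$ and three of $\tau^{-1}$. The group $N(K)/(N(K)\cap\Phi)$ is simple.
\item Every normal subgroup of $\Aut(K)$ contains $N(K)$ or is contained in $\Phi$.
\end{enumerate}
\end{theorem}

So in characteristic zero, every non-injective homomorphism defined on $\Aut(K)$ factors through the action on the Galois data. The second theorem adds a condition on abstract groups to the Elementary Equivalence Theorem.

\begin{theorem}\label{thm:B}
Let $K$ and $L$ be saturated perfect PAC fields of the same cardinality $\kappa=\kappa^{<\kappa}>\aleph_0$. The following are equivalent:
\begin{enumerate}
\item $K\equiv L$,
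\item $K$ and $L$ have isomorphic Galois data,
\item $\Aut(K)$ and $\Aut(L)$ are isomorphic as abstract groups.
\end{enumerate}
In characteristic zero, every isomorphism $\Aut(K)\to\Aut(L)$ is induced by a unique isomorphism $K\to L$.
\end{theorem}

Part (1) of Theorem \ref{thm:A} and the equivalence of (1) and (2) in Theorem \ref{thm:B} are forms of the classical embedding argument. To our knowledge, the other assertions are new already for pseudofinite fields. Under the continuum hypothesis they apply to every non-principal ultraproduct of the fields $\mathbb{F}_p$.

Lascar's proof and its descendants (\cite{TZ}, \cite{EGT}, \cite{BCHM}) use \emph{stationarity}: automorphisms of independent sets can be glued. Algebraic independence in a PAC field usually lacks this property. In a pseudofinite field of characteristic zero, for instance, the types of independent elements $x,y$ do not decide whether $x+y$ is a square. (Stationary amalgamation in certain PAC fields is studied in \cite{BK}.) We keep Lascar's back-and-forth scheme from \cite{La2}, which is also used in \cite{BCHM}. In place of gluing, we join a tuple to its prescribed image by a path of three independent steps, and close the path with an independence theorem. Working equivariantly under the whole Galois group makes boundedness assumptions unnecessary. For Theorem \ref{thm:B} we follow the plan of \cite{EL}, passing from the group to its topology, then to the geometry of algebraic dependence, and then to the field. The middle step rests on a characterization of stabilizers through their simplicity.

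Our results have two limitations. Saturation is assumed throughout. Also, for PAC substructures of a general stable structure we prove only the normal generation theorem (Theorem \ref{thm:six}); simplicity and reconstruction are proved for fields.

Section \ref{sec:PAC} contains definitions and basic facts. In Section \ref{sec:sat} we prove equivariant versions of the Embedding Lemma and the independence theorem. Section \ref{sec:disp} is devoted to the normal generation theorem. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:fields} and \ref{sec:rec}. The appendix records a version of Theorem \ref{thm:six} for simple theories.

Throughout, $T$ is a complete stable theory with elimination of quantifiers and imaginaries, and $\kappa>|T|$ is a regular cardinal. \emph{Small} means of cardinality less than $\kappa$. We work in a monster model $\FC\models T$ whose degree of saturation is much larger than $\kappa$. The symbols $\acl$, $\dcl$, $\tp$, $\ind$ and the word ``elementary'' refer to $\FC$. We write $\ov A=\acl(A)$ and $\CG(A)=\Aut(\ov A/\dcl(A))$.

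\section{PAC substructures}\label{sec:PAC}

An extension $A\subseteq B$ of definably closed sets is \emph{regular} if $B\cap\ov A=A$. The following is standard; see \cite[Section 3]{Ho}.

\begin{fact}\label{fact:stat}
\begin{enumerate}
\item If $A\subseteq B$ is regular, then $\tp(B/A)\vdash\tp(B/\ov A)$, and this type is stationary.
\item Let $X=\ov X\subseteq Y_1,Y_2$ with $Y_1\ind_XY_2$. Let $f_1,f_2$ be elementary maps on $Y_1,Y_2$ which agree on $X$ and whose images are independent over $f_1(X)$. Then $f_1\cup f_2$ is elementary.
\end{enumerate}
\end{fact}

\begin{definition}[cf.\ \cite{PP}]
A definably closed set $P\subseteq\FC$ is \emph{$\kappa$-PAC} if it realizes every stationary type, in fewer than $\kappa$ variables, over a small subset of $P$.
\end{definition}

In an algebraically closed field, stationary types are generic types of absolutely irreducible varieties. Rational points of such varieties over a PAC field are Zariski dense. Hence every $\kappa$-saturated perfect PAC field is $\kappa$-PAC.

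\begin{definition}
Let $\Gamma$ be a profinite group. A \emph{$\Gamma$-structure} is a definably closed set $Y\subseteq\FC$ on which $\Gamma$ acts by elementary permutations with open stabilizers. An \emph{embedding} of $\Gamma$-structures is an equivariant elementary map. We write $Y^\Gamma$ for the set of fixed points.
\end{definition}

\begin{lemma}\label{lem:galois}
Let $W$ be a $\Gamma$-structure. Then $W\subseteq\acl(W^\Gamma)$. If $Z\subseteq W$ and every element of $\Gamma$ fixing $Z$ pointwise acts trivially on $W$, then $W=\dcl(W^\Gamma Z)$.
\end{lemma}

\begin{proof}
The orbit of a finite tuple from $W$ is finite, and its code lies in $W^\Gamma$. This gives the first statement. For the second, let $w\in W$. Since $\Gamma$ is compact, some finite tuple $z$ from $Z$ has its stabilizer contained in that of $w$. Then $w$ is the only element $w'$ such that $(z,w')$ lies in the orbit of $(z,w)$. This orbit is definable over $W^\Gamma$.
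\end{proof}

If $P$ is definably closed and $\Gamma=\CG(P)$, then $\ov P$ is a $\Gamma$-structure with fixed set $P$.

\begin{definition}
A subset $X\subseteq\ov P$ is \emph{closed} if it is small, algebraically closed and $\Gamma$-invariant. It is a \emph{closed model} if moreover $X\preceq\FC$. For closed $X$, let $H_X$ be the group of elementary permutations of $\ov P$ which commute with $\Gamma$ and fix $X$ pointwise. Let $N_X$ be its image in $\Aut(P)$. For small tuples $a,b$ from $\ov P$, we write $a\sim_Xb$ if some element of $H_X$ sends $a$ to $b$.
\end{definition}

By Lemma \ref{lem:galois}, a closed set $X$ equals $\acl(X\cap P)$. Every small subset of $\ov P$ lies in a closed set. The image of a closed set under an embedding into $\ov P$ is closed.

\begin{definition}\label{def:out}
The \emph{Galois data} of $P$ is the restriction map $\res:\CG(P)\to\CG(\emptyset)$. An \emph{isomorphism} from the Galois data of $P$ to that of $Q$ is a pair $(\alpha,s)$, where $\alpha:\CG(P)\to\CG(Q)$ is an isomorphism of profinite groups, $s\in\CG(\emptyset)$, and
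$$\res(\alpha(\gamma))=s\res(\gamma)s^{-1}\qquad\text{for all }\gamma\in\CG(P).$$
For $\gamma\in\CG(P)$, conjugation by $\gamma$ together with $\res(\gamma)$ is an \emph{inner} automorphism of the Galois data. We let $\Out(P)$ be the group of automorphisms of the Galois data modulo the inner ones.
\end{definition}

For fields, we compare Galois data only when the characteristics agree.

An automorphism of $P$ extends to an elementary permutation $g$ of $\ov P$, uniquely up to $\CG(P)$. Conjugation by $g$ and the restriction of $g$ to $\acl(\emptyset)$ form an automorphism of the Galois data. This defines a homomorphism $\Aut(P)\to\Out(P)$, whose kernel is $N(P):=N_{\acl(\emptyset)}$.

\section{Saturated PAC structures}\label{sec:sat}

In this section and the next, $P$ is $\kappa$-PAC of cardinality $\kappa$, and $\Gamma=\CG(P)$. The first lemma restates the Embedding Lemma of \cite[Section 3]{DHL} in terms of $\Gamma$-structures. The proof uses the same passage to invariants.

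\begin{lemma}[Embedding Lemma]\label{lem:emb}
Assume that
\begin{itemize}
\item $X\subseteq\ov P$ is closed and $B\subseteq\ov P$ is small,
\item $Y\supseteq X$ is a small $\Gamma$-structure whose action extends the action on $X$.
\end{itemize}
Then there is an embedding $f:Y\to\ov P$ over $X$ with $f(Y)\ind_XB$.
\end{lemma}

\begin{proof}
Each open subgroup of $\Gamma$ contains the stabilizer of a finite tuple from $\ov P$. So there is a closed $Z\supseteq X\cup B$ whose pointwise stabilizer acts trivially on $Y$. After moving $Y$ and its action by an automorphism of $\FC$ over $X$, we may assume $Y\ind_XZ$. By Fact \ref{fact:stat}(2), the two actions make $W=\dcl(YZ)$ a $\Gamma$-structure.

Put $D=W^\Gamma$ and $A=Z\cap P$. Then $\ov A=Z$ and $D\cap Z=A$, so $A\subseteq D$ is regular. As $P$ is $\kappa$-PAC, there is an elementary map $h:D\to P$ over $A$. By Fact \ref{fact:stat}(1), the map $h\cup\id_Z$ is elementary. It is also equivariant. Since $W=\dcl(DZ)$ by Lemma \ref{lem:galois}, it extends to an embedding $W\to\ov P$ over $Z$. Let $f$ be the restriction to $Y$.
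\end{proof}

\begin{prop}\label{prop:iso}
Assume that
\begin{itemize}
\item $Q$ is also $\kappa$-PAC of cardinality $\kappa$,
\item $\alpha:\CG(P)\to\CG(Q)$ is an isomorphism of profinite groups,
\item $f$ is an $\alpha$-equivariant elementary bijection between closed subsets of $\ov P$ and $\ov Q$.
\end{itemize}
Then $f$ extends to an $\alpha$-equivariant elementary bijection $\ov P\to\ov Q$, and this bijection maps $P$ onto $Q$.
\end{prop}

\begin{proof}
Identify the Galois groups through $\alpha$. By Lemma \ref{lem:emb}, an equivariant elementary bijection between closed sets extends to one whose domain, or range, contains any given element. Unions of chains of fewer than $\kappa$ closed sets are closed, so a back-and-forth of length $\kappa$ gives the bijection. It maps fixed points onto fixed points.
\end{proof}

Applying this to $f=s$ on $\acl(\emptyset)$ gives the following.

\begin{cor}\label{cor:onto}
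Every isomorphism between the Galois data of $P$ and $Q$ is induced by an elementary bijection $\ov P\to\ov Q$ mapping $P$ onto $Q$. In particular, $\Aut(P)\to\Out(P)$ is surjective.
\end{cor}

We shall often use two further consequences of Lemma \ref{lem:emb} and Proposition \ref{prop:iso}. Let $X$ be closed.
\begin{itemize}
\item \emph{Homogeneity:} an embedding over $X$ of a closed set $Y\supseteq X$ into $\ov P$ extends to an element of $H_X$.
\item \emph{Extension:} for small $a$ and $B$ in $\ov P$, there is $a'\sim_Xa$ with $a'\ind_XB$.
\end{itemize}

The next proposition is a version of the independence theorems in \cite{Hr}, \cite{CP}, \cite{Ch} and \cite{HL}, and is proved by the usual coheir argument.

\begin{prop}[Independence theorem]\label{prop:IT}
Assume that
\begin{itemize}
\item $X$ is a closed model, and $Y_1,Y_2\supseteq X$ are closed with $Y_1\ind_XY_2$,
\item $a_1,a_2$ enumerate closed sets containing $X$, and $a_1\sim_Xa_2$,
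\item $a_1\ind_XY_1$ and $a_2\ind_XY_2$.
\end{itemize}
Then there is $a$ with $a\sim_{Y_1}a_1$ and $a\sim_{Y_2}a_2$.
\end{prop}

\begin{proof}
Put $Y=\acl(Y_1Y_2)$. Choose $b\sim_Xa_1$ with $b\ind_XY$, and let $W_i=\acl(bY_i)$.

\smallskip\noindent\textbf{Claim.} $\dcl(W_1W_2)\cap Y=\dcl(Y_1Y_2)$.

\smallskip
Let $e\in Y$ be of the form $F(w_1,w_2)$, with $F$ a $\emptyset$-definable partial function and $w_i$ a tuple from $W_i$. Choose formulas $\theta_i(v_i,b_0,y_i)$ satisfied by $w_i$, with $b_0$ from $b$ and $y_i$ from $Y_i$, which have finitely many solutions in $v_i$ for all values of the parameters. The formula
$$\exists v_1v_2\,\big(\theta_1(v_1,x,y_1)\wedge\theta_2(v_2,x,y_2)\wedge e=F(v_1,v_2)\big)$$
belongs to $\tp(b_0/Y)$. This type does not fork over the model $X$, so the formula has a solution in $X$. The corresponding witnesses $v_i$ lie in $\acl(Xy_i)\subseteq Y_i$. This proves the claim.

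\smallskip
By Fact \ref{fact:stat}(2), the map which sends $b$ to $a_i$ and fixes $Y_i$ is elementary. Extend it to an elementary bijection $h_i:W_i\to\acl(a_iY_i)$. The rule $\gamma\mapsto h_i^{-1}\gamma h_i$ is a new action of $\Gamma$ on $W_i$ with open stabilizers. It agrees with the original action on $b$ and on $Y_i$.

Fix $\gamma\in\Gamma$ and put $\delta_i=\gamma^{-1}h_i^{-1}\gamma h_i$. This is an elementary permutation of $W_i$ fixing $bY_i$ pointwise. Since $W_1\ind_bW_2$, the map $\delta_1\cup\delta_2$ is elementary. By the claim and Fact \ref{fact:stat}(1), so is $\delta_1\cup\delta_2\cup\id_Y$. Composing with $\gamma$, we see that the new actions on $W_1,W_2$ and the original action on $Y$ together make $\dcl(W_1W_2Y)$ a $\Gamma$-structure.

Let $f$ embed this $\Gamma$-structure into $\ov P$ over $Y$, and put $a=f(b)$. Then $fh_i^{-1}$ is an embedding of $\acl(a_iY_i)$ over $Y_i$ sending $a_i$ to $a$. Homogeneity finishes the proof.
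\end{proof}

\begin{cor}\label{cor:gen}
Let $X$ be a closed model and let $Y,Y'\supseteq X$ be closed with $Y\ind_XY'$. Then $H_X=H_{Y'}H_YH_{Y'}H_Y$.
\end{cor}

\begin{proof}
Let $\rho\in H_X$ and let $y$ enumerate $Y$. Choose $n_1\in H_{Y'}$ such that $y_1=n_1\rho(y)$ is independent from $Y$ over $Y'$. By transitivity, $y_1\ind_XY$. Proposition \ref{prop:IT} gives $y_2$ with $y_2\sim_Yy_1$ and $y_2\sim_{Y'}y$. Take $n_2\in H_Y$ sending $y_1$ to $y_2$, and $n_3\in H_{Y'}$ sending $y_2$ to $y$. Then $n_3n_2n_1\rho\in H_Y$.
\end{proof}

\section{Displacing automorphisms}\label{sec:disp}

We write $\tau^g=g\tau g^{-1}$. A set is \emph{invariant} under a map if it is mapped onto itself. The following notion is modelled on Lascar's unbounded automorphisms and on the automorphisms which ``move maximally'' in \cite{TZ}.

\begin{definition}\label{def:disp}
Let $X_0$ be closed. An element $\tau\in H_{X_0}$ is \emph{displacing} if for every $\tau$-invariant closed $X\supseteq X_0$ and every small tuple $a$ from $\ov P$ there is $c\sim_Xa$ with $\tau(c)\ind_Xc$.
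\end{definition}

\begin{theorem}\label{thm:six}
Assume that
\begin{itemize}
\item $\ov P\preceq\FC$ and $X_0$ is a closed model,
\item $\tau\in H_{X_0}$ is displacing.
\end{itemize}
Then every $\rho\in H_{X_0}$ is a product of three $H_{X_0}$-conjugates of $\tau$ and three of $\tau^{-1}$.
\end{theorem}

\begin{proof}
Call $X$ a \emph{stage} if it is a closed model containing $X_0$ and invariant under $\tau$ and $\rho$. A \emph{triple on $X$} is a sequence $g=(g_1,g_2,g_3)$ of equivariant elementary permutations of $X$ fixing $X_0$ pointwise. It determines the permutation
$$w(g)=\tau^{g_3}\tau^{g_2}\tau^{g_1}$$
of $X$.

\smallskip\noindent\textbf{Claim.} Let $g$ be a triple on a stage $X$. Let $Y\supseteq X$ be closed, let $\pi$ be an equivariant elementary permutation of $Y$ extending $w(g)$, and let $B\subseteq\ov P$ be small. Then $g$ extends to a triple $g'$ on a stage containing $Y\cup B$ such that $w(g')$ extends $\pi$.

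\smallskip
Extend $g_i$ to $\hat g_i\in H_{X_0}$, and put $t_i=\tau^{\hat g_i}$. The maps $\hat g_i$ and $t_i$ leave $X$ invariant, so they preserve $\sim_X$ and $\ind_X$. Let $y_0$ enumerate $Y$ and put $y_3=\pi(y_0)$, another enumeration of $Y$. Put $u_0=y_0$ and $u_i=t_i(u_{i-1})$ for $i=1,2,3$. As $\pi$ and $t_3t_2t_1$ agree on $X$, homogeneity gives $u_3\sim_Xy_3$.

Apply Definition \ref{def:disp} to $\hat g_i^{-1}(u_{i-1})$, and move the resulting tuple by $\hat g_i$. We get tuples $c_i$ and $d_i=t_i(c_i)$ with
$$c_i\sim_Xu_{i-1},\qquad d_i\sim_Xu_i,\qquad c_i\ind_Xd_i .$$
We can therefore choose, in this order, tuples $y_1$, $a_1$, $a_2$ with
$$y_0y_1\sim_Xc_1d_1,\qquad y_1a_1\sim_Xc_2d_2,\qquad a_2y_3\sim_Xc_3d_3 .$$
All these tuples enumerate closed sets containing $X$. We have $a_1\sim_Xu_2\sim_Xa_2$, as well as $a_1\ind_Xy_1$ and $a_2\ind_Xy_3$. Also $y_1\ind_Xy_3$, because $y_3$ and $y_0$ enumerate the same set. By Proposition \ref{prop:IT}, there is $y_2$ with $y_1y_2\sim_Xc_2d_2$ and $y_2y_3\sim_Xc_3d_3$.

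Take $n_i\in H_X$ sending $c_id_i$ to $y_{i-1}y_i$. Then $\tau^{n_i\hat g_i}=t_i^{n_i}$ sends $y_{i-1}$ to $y_i$, so $t_3^{n_3}t_2^{n_2}t_1^{n_1}$ extends $\pi$. Moreover $n_i\hat g_i$ extends $g_i$. By L\"owenheim--Skolem, there is a stage which contains $Y\cup B$ and is invariant under the three maps $n_i\hat g_i$. Their restrictions to it form the required triple. This proves the claim.

\smallskip
We now build an increasing chain, of length $\kappa$ and with union $\ov P$, of stages $X$ equipped with triples $g,h$ such that
\begin{equation}\label{eq:rho}
w(g)=\rho\,w(h)\quad\text{on }X.
\end{equation}
Start with $X_0$ and the identity maps, and take unions at limit steps.

At a successor step, first extend $h$ to a triple $h^1$ on a stage $Z_1$ containing the next element of $\ov P$; this is the claim with $Y=X$. The permutation $\rho\,w(h^1)$ of $Z_1$ extends $w(g)$. By the claim, $g$ extends to a triple $g^2$ on a stage $Z_2\supseteq Z_1$ such that $w(g^2)$ extends $\rho\,w(h^1)$. Now $\rho^{-1}w(g^2)$ extends $w(h^1)$. So $h^1$ extends to a triple $h^3$ on a stage $Z_3\supseteq Z_2$ such that $w(h^3)$ extends $\rho^{-1}w(g^2)$. Continue for $\omega$ steps. On the stage $\bigcup_nZ_n$ both triples are defined and \eqref{eq:rho} holds.

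The union of the whole chain gives $g_i,h_i\in H_{X_0}$ with $\rho=w(g)w(h)^{-1}$.
\end{proof}

\section{The case of PAC fields}\label{sec:fields}

From now on, $T$ is a theory of algebraically closed fields and $P=K$ is as in Theorem \ref{thm:A}. We write $k=\acl(\emptyset)$ and $N=N(K)=N_k$. Every closed set is now a closed model, and $\ov K\preceq\FC$. By extension,
\begin{equation}\label{eq:move}
\text{for $X$ closed and $c\in K\setminus X$, some $n\in N_X$ has $n(c)\notin\acl(Xc)$.}
\end{equation}
Hence $N_X\not\subseteq\Phi$, and the fixed field of $N_X$ is $X\cap K$.

We shall show that every element of $H_k$ which does not restrict to a power of Frobenius is displacing. The first lemma is a standard argument (compare \cite{La1}, \cite{EH}). It uses the following case of Ziegler's lemma.

\begin{fact}[\cite{Zi}]\label{fact:ziegler}
Let $a,b$ be points of a commutative algebraic group defined over an algebraically closed field $X$. If $a$, $b$ and $ab$ are pairwise independent over $X$, then the loci of $a$ and $b$ over $X$ are cosets of the same connected algebraic subgroup.
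\end{fact}

\begin{lemma}\label{lem:frob}
Let $X$ be closed, and let $\tau$ be an automorphism of $\ov K$ leaving $K$ and $X$ invariant. If $\tau(x)\in\acl(Xx)$ for all $x\in K\setminus X$, then $\tau|_K\in\Phi$.
\end{lemma}

\begin{proof}
Let $x,y\in K$ be algebraically independent over $X$. Fact \ref{fact:ziegler} applies to the points $(x,\tau x)$ and $(y,\tau y)$ of $\mathbb{G}_m^2$. Their loci are thus cosets of the same one-dimensional subtorus, on which neither coordinate is constant. So
$$x=u^a,\qquad\tau x=\beta u^b,$$
where $u$ is transcendental over $X$, $\beta\in X^\times$, and $a>0$ and $b\neq0$ are coprime integers determined by the subtorus. Any two elements of $K\setminus X$ are each independent from some third one, so $a$ and $b$ do not depend on $x$.

The same reasoning for $x+1$ gives nonzero integers $m,n$ with
$$(u^a+1)^m(\beta u^b+1)^n\in X^\times.$$
Both $u^a+1$ and $\beta u^b+1$ have zeros and no poles in $X^\times$. Hence their divisors are positive multiples of each other. In particular $b>0$, and they have the same number of distinct zeros. As $a$ and $b$ are coprime, both are powers of the characteristic exponent. The only zero is then $u=-1$, which forces $\beta=1$. So $\tau$ agrees with one power of Frobenius on $K\setminus X$, and this set generates $K$.
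\end{proof}

The group $H_X$ may have many orbits on $K\setminus X$. We need to know that an automorphism cannot be algebraic on even one of them.

\begin{lemma}\label{lem:orbit}
Assume that
\begin{itemize}
\item $\tau\in H_k$ and $\tau|_K\notin\Phi$,
\item $X$ is closed and $\tau$-invariant, and $c\in K\setminus X$.
\end{itemize}
Then there is $c'\sim_Xc$ with $\tau(c')\notin\acl(Xc')$.
\end{lemma}

\begin{proof}
Let $O\subseteq K$ be the $H_X$-orbit of $c$, and suppose that $\tau(z)\in\acl(Xz)$ for all $z\in O$. Let $d\in K\setminus X$. By Lemma \ref{lem:frob}, we reach a contradiction if we show that $\tau(d)\in\acl(Xd)$.

Choose $e,e'\in K$ with $d,e,e'$ algebraically independent over $X$, and put
$$\varphi(z)=\frac{ez+d}{z+e'},\qquad M=\acl(Xdee').$$
No point of $\mathbb{P}^1(X)$ is sent by $\varphi$ into $\mathbb{P}^1(X)$.

\smallskip\noindent\textbf{Claim.} For every closed $M'\supseteq M$ there is $z\in O\setminus M'$ with $\varphi(z)\in O$.

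\smallskip
Take $z\in\FC$ transcendental over $M'$, and put $Y=\acl(Xz)$ and $Y'=\acl(X\varphi(z))$. Transport the action of $\Gamma$ on $\acl(Xc)$ to $Y$ and to $Y'$, by isomorphisms over $X$ sending $c$ to $z$ and to $\varphi(z)$. By Fact \ref{fact:stat}(2), these actions combine with the action on $M'$ to give actions on the composita $M'Y$ and $M'Y'$. The coefficients of $\varphi$ are fixed by $\Gamma$, so both actions fix $z$. They therefore agree on the perfect closure $F$ of $M'(z)$.

The fields $M'Y$ and $M'Y'$ are Galois over $F$. Their finite subextensions correspond to separable covers of the $z$-line over $M'$. For $M'Y$ these covers are unramified outside $\mathbb{P}^1(X)$, and for $M'Y'$ they are unramified outside $\varphi^{-1}(\mathbb{P}^1(X))$. These two sets are disjoint and the projective line has no nontrivial connected \'etale covers. So $M'Y\cap M'Y'=F$, and the two fields are linearly disjoint over $F$.

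The two actions now combine to make $M'YY'$ a $\Gamma$-structure. Embed it into $\ov K$ over $M'$. By homogeneity, the images of $z$ and $\varphi(z)$ lie in $O$. This proves the claim.

\smallskip
By the claim, there are $z_1,\dots,z_6\in O$, algebraically independent over $M$, with all $\varphi(z_i)\in O$. Put
$$E=\acl\big(X,z_i,\varphi(z_i):i\leqslant3\big),\qquad E'=\acl\big(X,z_i,\varphi(z_i):i\geqslant4\big).$$
Our assumption gives $\tau(E)\subseteq E$ and $\tau(E')\subseteq E'$. A M\"obius transformation is determined by three values, so $E=\acl(Mz_1z_2z_3)$ and $E'=\acl(Mz_4z_5z_6)$. Hence $\tau(d)\in E\cap E'=M$.

Repeat the argument with a second pair $e_1,e_1'$ which is algebraically independent over $M$. We get $\tau(d)\in M\cap\acl(Xde_1e_1')=\acl(Xd)$.
\end{proof}

\begin{prop}\label{prop:simple}
Let $X_0$ be closed. Every $\tau\in H_{X_0}$ with $\tau|_K\notin\Phi$ is displacing. Consequently, every element of $N_{X_0}$ is a product of three $N_{X_0}$-conjugates of $\tau|_K$ and three of its inverse.
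\end{prop}

\begin{proof}
Let $X\supseteq X_0$ be closed and $\tau$-invariant, and let $Y\supseteq X$ be closed. By homogeneity, it suffices to find an embedding $f:Y\to\ov K$ over $X$ with $\tau f(Y)\ind_Xf(Y)$.

Choose a transcendence basis $(b_j)_{j<\lambda}$ of $Y$ over $X$ inside $K$, and put $Y_j=\acl(X,b_i:i<j)$. We define $f$ on $Y_j$ by recursion, so that the elements $f(b_i),\tau f(b_i)$, for $i<j$, are algebraically independent over $X$. At limit steps take unions.

Given $f$ on $Y_j$, let $Z$ be a $\tau$-invariant closed set containing $f(Y_j)$. By Lemma \ref{lem:emb}, extend $f$ to $Y_{j+1}$ so that $f(b_j)\notin Z$. By Lemma \ref{lem:orbit}, after composing with an element of $H_Z$ we also have $\tau f(b_j)\notin\acl(Zf(b_j))$. This completes the recursion.

The last assertion follows from Theorem \ref{thm:six}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is Corollary \ref{cor:onto}. Part (2) follows from Proposition \ref{prop:simple} and \eqref{eq:move}. It also shows that $N$ is perfect.

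For (3), we first check that the centralizer of $N$ in $\Aut(K)$ is $\Phi$. Let $\tau$ centralize $N$, and let $x\in K\setminus k$. The group $N_{\acl(x)}$ fixes $x$, so it fixes $\tau(x)$. Hence $\tau(x)\in\acl(x)$ by \eqref{eq:move}. Lemma \ref{lem:frob}, applied to an extension of $\tau$ to $\ov K$ and to $X=k$, gives $\tau\in\Phi$.

Now let $M$ be a normal subgroup of $\Aut(K)$ containing some $\tau\notin\Phi$. Suppose that all commutators $[\tau,n]$ with $n\in N$ lie in the central subgroup $\Phi$. Then $n\mapsto[\tau,n]$ is a homomorphism from a perfect group to an abelian group. So $\tau$ centralizes $N$, a contradiction. Thus $M\cap N\not\subseteq\Phi$, and (2) gives $N\subseteq M$.
\end{proof}

\begin{example}
\begin{enumerate}
\item Suppose that $K$ has characteristic zero and $\res:\CG(K)\to\CG(\mathbb{Q})$ is injective. Then $\Out(K)=\Aut(K\cap\ov{\mathbb{Q}})$, so $\Aut(K/K\cap\ov{\mathbb{Q}})$ is simple.
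\item If $K\supseteq\ov{\mathbb{Q}}$, then $\Out(K)$ is the product of $\CG(\mathbb{Q})$ and the outer automorphism group of the profinite group $\CG(K)$. For pseudofinite $K\supseteq\ov{\mathbb{Q}}$, the nontrivial normal subgroups of $\Aut(K)$ thus correspond to the normal subgroups of $\CG(\mathbb{Q})\times\hat{\mathbb{Z}}^\times$.
\item The group $N\cap\Phi$ can be nontrivial. Let $K$ be pseudofinite with $K\cap k=\mathbb{F}_p$, and let $\sigma\in\CG(K)$ act on $k$ as Frobenius. Then $x\mapsto\sigma^{-1}(x)^p$ belongs to $H_k$, so $\Phi\subseteq N$.
\end{enumerate}
\end{example}

\section{Recovering the field}\label{sec:rec}

We keep the notation of Section \ref{sec:fields}. By Theorem \ref{thm:A}, $N$ is the least non-central normal subgroup of $\Aut(K)$. We shall also describe the subgroups $N_X$ in group-theoretic terms. Two known results are needed.

\begin{fact}[Lascar--Shelah \cite{LS}]\label{fact:sip}
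Let $M$ be a saturated structure of cardinality $\kappa=\kappa^{<\kappa}>\aleph_0$ in a countable language. Every subgroup of $\Aut(M)$ of index at most $\kappa$ contains the pointwise stabilizer of a set of cardinality less than $\kappa$.
\end{fact}

Let $F_0$ be a relatively algebraically closed subfield of $F$. The \emph{geometry} of $F/F_0$ has as points the relative algebraic closures in $F$ of the fields $F_0(x)$, for $x\in F\setminus F_0$. Its dependence relation is algebraic dependence over $F_0$. The next result is due to Evans and Hrushovski \cite{EH} for algebraically closed fields.

\begin{fact}[Gismatullin \cite{Gi}]\label{fact:geom}
Let $F/F_0$ and $F'/F_0'$ be such extensions, with $F$ and $F'$ perfect and both transcendence degrees at least five. Every isomorphism of their geometries is induced by a field isomorphism $F\to F'$ mapping $F_0$ onto $F_0'$.
\end{fact}

Call a subgroup of $N$ \emph{open} if it contains $N\cap U$ for some subgroup $U\leqslant\Aut(K)$ of index at most $\kappa$.

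\begin{lemma}\label{lem:open}
A subgroup of $N$ is open if and only if it contains $N_X$ for some closed $X$.
\end{lemma}

\begin{proof}
An open subgroup contains some $N_X$ by Fact \ref{fact:sip}. Conversely, pointwise stabilizers of small sets have index at most $\kappa^{<\kappa}=\kappa$. So, given $X$, it suffices to find a closed $Y$ such that every element of $N$ fixing $Y\cap K$ pointwise lies in $N_X$.

For closed $Y$, let $C_Y$ be the set of $\gamma\in\Gamma$ whose restriction to $Y$ commutes with the action of $\Gamma$. The $C_Y$ form a directed family of closed subgroups whose intersection is the centre $Z(\Gamma)$. By compactness, for each finite tuple $x$ from $X$ some $C_Y$ lies in the open set $Z(\Gamma)\operatorname{Stab}(x)$. Since $\kappa$ is regular, a single closed $Y\supseteq X$ works for all $x$. By compactness again, each element of $C_Y$ then agrees on $X$ with an element of $Z(\Gamma)$.

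Let $n\in H_k$ fix $Y\cap K$ pointwise. The restriction map $\Gamma\to\CG(Y\cap K)$ is onto, so $n$ agrees on $Y$ with an element of $\Gamma$. This element lies in $C_Y$. Hence $n$ agrees on $X$ with some $z\in Z(\Gamma)$. Then $z^{-1}n$ lies in $H_X$ and has the same restriction to $K$ as $n$.
\end{proof}

\begin{prop}\label{prop:char}
A proper subgroup $S$ of $N$ is of the form $N_X$, with $X$ closed, if and only if
\begin{enumerate}
\item $S$ is open and simple, and
\item for every open $O\leqslant S$ there is $g\in S$ with $S=O^gOO^gO$, where $O^g=gOg^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $S=N_X$. Then $X\neq k$, so $S$ fixes a transcendental element and $S\cap\Phi=1$. Lemma \ref{lem:open} and Proposition \ref{prop:simple} give (1). For (2), take a closed $Y\supseteq X$ with $N_Y\leqslant O$. Choose $g\in H_X$ with $g(Y)\ind_XY$, and apply Corollary \ref{cor:gen}.

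Conversely, assume (1) and (2). Let $\tilde S$ be the preimage of $S$ in $H_k$, and choose a closed $Y$ with $H_Y\leqslant\tilde S$.

\smallskip\noindent\textbf{Claim 1.} There is $h^*\in\tilde S$ such that $\td(h(y)/Y)\leqslant\td(h^*(y)/Y)$ for all $h\in\tilde S$ and all finite tuples $y$ from $Y\cap K$.

\smallskip
Apply (2) to $O=N_Y$, and lift the resulting element to $g\in\tilde S$. Put $(f_1,f_2,f_3,f_4)=(g,g^{-1},g,g^{-1})$. For $n=(n_1,n_2,n_3)\in H_Y^3$, define
$$h_1=f_1,\qquad h_{i+1}=h_in_if_{i+1},\qquad Y_0=Y,\qquad Y_i=h_i(Y).$$
Every element of $\tilde S$ agrees on $Y\cap K$ with $h_4$ for some choice of $n$.

Let $R_i$ be the subring of $\ov K$ generated by $Y\cup f_i(Y)$. It has a left $Y$-algebra structure given by inclusion, and a right one given by $f_i|_Y$. Form
$$R=R_1\otimes_YR_2\otimes_YR_3\otimes_YR_4,$$
matching the right structure of each factor with the left structure of the next. This ring does not depend on $n$. As $n_i$ fixes $Y$ pointwise, the inclusion of $R_1$ and the maps $h_in_i|_{R_{i+1}}$ combine to a homomorphism $\varepsilon_n:R\to\ov K$. It is the identity on the leftmost copy of $Y$, and it is $h_4$ on the rightmost copy.

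As $n_i$ ranges over $H_Y$, the element $h_in_ih_i^{-1}$ ranges over $H_{Y_i}$. By extension, we can therefore choose $n_1,n_2,n_3$ successively so that
$$Y_{i+1}\ind_{Y_i}Y_0\dots Y_{i-1}\qquad(i=1,2,3).$$
Independent extensions of an algebraically closed field are linearly disjoint, so $\varepsilon_n$ is injective for this choice. Let $h^*$ be the corresponding $h_4$. A polynomial equation over $Y$ satisfied by $h^*(y)$ then holds in $R$. Hence it is satisfied by $h(y)$ for every $h\in\tilde S$. This proves Claim 1.

\smallskip
Put $X=\bigcap_{h\in\tilde S}h(Y)$. This set is closed and $\tilde S$-invariant.

\smallskip\noindent\textbf{Claim 2.} $h^*(Y)\ind_XY$.

\smallskip
Let $y$ be a finite tuple from $Y\cap K$, and let $V$ be the locus of $h^*(y)$ over $Y$. It suffices to show that $V$ is defined over $X$. Fix $h\in\tilde S$. Choose $n\in H_Y$ such that $y'=nh^*(y)$ is independent from $h(Y)$ over $Y$. Then $V$ is the locus of $y'$ over $\acl(Yh(Y))$. By Claim 1,
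$$\td(y'/h(Y))=\td(h^{-1}nh^*(y)/Y)\leqslant\dim V .$$
So $V$ is also the locus of $y'$ over $h(Y)$, and its least field of definition lies in $h(Y)$. As $h$ was arbitrary, this proves Claim 2.

\smallskip
The group $\tilde S$ contains $H_Y$ and its conjugate $H_{h^*(Y)}$. By Claim 2 and Corollary \ref{cor:gen}, it contains $H_X$. Since $X$ is $\tilde S$-invariant, $N_X$ is normal in $S$. It is nontrivial by \eqref{eq:move}, so $S=N_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Elementarily equivalent saturated structures of the same cardinality are isomorphic, so (1) implies (2) and (3). By Corollary \ref{cor:onto}, (2) implies (1).

Let $\theta:\Aut(K)\to\Aut(L)$ be an isomorphism. It maps the least non-central normal subgroup $N(K)$ onto $N(L)$, and it preserves openness. By Proposition \ref{prop:char}, it maps the family of subgroups $N_X$ for $K$ onto the corresponding family for $L$. By \eqref{eq:move}, we have $N_X\leqslant N_{X'}$ if and only if $X'\subseteq X$. So the rule $\theta(N_X)=N_{\lambda(X)}$ defines an order isomorphism $\lambda$ from the closed subsets of $\ov K$ to those of $\ov L$.

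The atoms of these ordered sets correspond to the points of the geometries of $K$ and $L$ over their fields of absolute numbers. Dependence of points is expressed by finite joins. Hence $\lambda$ gives an isomorphism of the geometries. By Fact \ref{fact:geom}, it is induced by a field isomorphism $f:K\to L$. So (3) implies (1).

Finally, $\Aut(K)$ acts on the closed sets, and $gN_Xg^{-1}=N_{gX}$. Thus $\lambda(gX)=\theta(g)\lambda(X)$ for all $g\in\Aut(K)$. It follows that $\theta(g)^{-1}fgf^{-1}$ fixes every point of the geometry of $L$. By Lemma \ref{lem:frob}, it is a power of Frobenius. In characteristic zero this means that $\theta(g)=fgf^{-1}$. The isomorphism $f$ is then unique, because $\Aut(K)$ has trivial centre.
\end{proof}

Recall that a field is \emph{bounded} if it has finitely many separable extensions of each degree.

\begin{cor}
Let $K$ and $L$ be as in Theorem \ref{thm:B}, bounded and of characteristic zero. If the simple groups $N(K)$ and $N(L)$ are isomorphic, then $K\cong L$.
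\end{cor}

\begin{proof}
The group $\CG(K)$ has countably many open subgroups, so $|\Out(K)|\leqslant2^{\aleph_0}\leqslant\kappa$. Hence the open subgroups of $N(K)$ are exactly its subgroups of index at most $\kappa$, and likewise for $L$. The construction of $f$ above used only an isomorphism $N(K)\to N(L)$ preserving openness.
\end{proof}

\appendix
\section{Simple theories}

The proof of Theorem \ref{thm:six} applies outside the PAC setting as well.

\begin{prop}
Assume that
\begin{itemize}
\item $M$ is a saturated model of a simple theory $T'$, of regular cardinality $\kappa>|T'|$,
\item $M_0\preceq M$ is small and $\tau\in\Aut(M/M_0)$,
\item for every small $\tau$-invariant $X$ with $M_0\preceq X\preceq M$, every type over $X$ in fewer than $\kappa$ variables has a realization $c$ in $M$ which is forking independent from $\tau(c)$ over $X$.
\end{itemize}
Then every element of $\Aut(M/M_0)$ is a product of three conjugates of $\tau$ and three of $\tau^{-1}$.
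\end{prop}

\begin{proof}
In the proof of Theorem \ref{thm:six}, read ``closed set'' and ``closed model'' as ``small elementary substructure of $M$'', let $\Gamma$ be trivial, and read $H_X$ as $\Aut(M/X)$. Homogeneity holds by saturation. Proposition \ref{prop:IT} is replaced by the independence theorem over models \cite{KP}.
\end{proof}

\end{document}
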